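# A short proof of the Hsiao–Yang Szegő kernel asymptotics on CR manifolds of any codimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hsiao and Yang proved that rescaled spectral and Szegő kernels of high powers of a CR line bundle converge to the Szegő kernel of a weighted Heisenberg group. We give a short proof from one density lemma and one first-order estimate. It needs weaker spectral hypotheses and gives strong $L^2$ convergence. The same argument yields their two theorems on manifolds with an $\mathbb R^m$-action: smooth convergence of partial Szegő kernels, and equivariant Kodaira embedding.

## 1. Statement and context

Let $X$ be a CR manifold of dimension $2n+m$ and codimension $m$, not necessarily compact, with a Hermitian metric and volume form $dv_X$. Let $L$ be a Hermitian CR line bundle. On $L^2(X,L^k)$ we give $\bar\partial_b$ its maximal domain and put $\Box_k=\bar\partial_b^*\bar\partial_b$.

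Write $x=(z,t)$ and $y=(z',t')$ for points of $\mathbb H=\mathbb C^n\times\mathbb R^m$. Let $dz$ be $2^n$ times Lebesgue measure, and let $dx=dz\,dt$.

The local hypotheses of [HY] give a chart $\Omega\subset\mathbb H$ centred at a point of $X$, a frame $\bar U_1,\dots,\bar U_n$ of $T^{0,1}X$, and a CR frame $s$ of $L$ with $|s|^2=e^{-\phi}$. They satisfy $dv_X=V\,dx$, $V(0)=1$, and

$$\bar U_j=\bar Z_j+O(|x|^2),\qquad \bar Z_j=\partial_{\bar z_j}+i(\partial_{\bar z_j}q)\cdot\partial_t, \tag{1}$$

$$\phi=2\operatorname{Re}R+\psi+r,\qquad \psi=\beta\cdot t+\mu(z),\qquad r=O(|z||t|+|t|^2+|x|^3). \tag{2}$$

Here $\mu$ and the components of $q=(q_1,\dots,q_m)$ are Hermitian forms on $\mathbb C^n$, $\beta\in\mathbb R^m$, and $R(z)$ is a holomorphic polynomial. No positivity or nondegeneracy is assumed.

Let $S(x,y)$ be the kernel, with respect to $dy$, of the orthogonal projection of $L^2(\mathbb H,e^{-\psi}dx)$ onto $\bigcap_j\ker\bar Z_j$.

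Given projections $\Pi_k$ on $L^2(X,L^k)$, let $\widetilde\Pi_k(x,y)$ be their kernels in the frame $e^{kR}s^k$, with respect to $dv_X(y)$. Put

$$F_k(z,t)=(z/\sqrt k,\,t/k),\qquad K_k(x,y)=k^{-n-m}\,\widetilde\Pi_k(F_kx,F_ky).$$

**Theorem 1.** *Let $\lambda_k\to\infty$. Assume one of the following.*

*(i) $\lambda_k=o(k)$ and $\Pi_k=\mathbf 1_{[0,\lambda_k]}(\Box_k)$.*

*(ii) $\Pi_k$ is the orthogonal projection onto $\ker\Box_k$, and for large $k$*
$$\lambda_k\|(1-\Pi_k)f\|^2\le(\Box_kf\,|\,f)\qquad\text{for all } f\in C_c^\infty(\Omega,L^k).$$

*Then $K_k\to S$ in $\mathcal D'(\mathbb H\times\mathbb H)$.*

### Previous results

Hsiao and Yang [HY, Theorems 1.0.1 and 1.0.2] proved (i) when $\lambda_k/k^{1-2\epsilon}\to\infty$, and (ii) when $\lambda_k=k^{1-2\epsilon}$, where $0<\epsilon<1/8$. I know of no other proof of these theorems.

In codimension one, Hsiao and Marinescu [HM] obtained upper bounds by this scaling. Hsiao [H] obtained microlocal expansions at thresholds $k^{-N}$, under Kohn's condition $Y(q)$ and a nondegeneracy assumption. On complex manifolds, Chiang [Ch] proved scaling limits at thresholds between $k^{-N}$ and $o(k)$.

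The proof in [HY, §§3–5] constructs $S$ as an oscillatory integral and proves its convergence, boundedness and reproducing property. It then computes rescaled Kohn Laplacians and extracts weak limits along subsequences. To identify the limits, it differentiates the explicit kernel and estimates $\bar\partial_b$ of cutoffs of $Su$ at an intermediate scale.

### What is new

We test the projections on two families of Schwartz functions, which span dense subspaces of the model CR space and of its orthogonal complement. One first-order estimate handles both families. The argument needs no formula for $S$, no rescaled Laplacian, no subsequences and no intermediate scale. It also allows $\lambda_k\to\infty$ arbitrarily slowly and gives strong convergence.

**Section 2 is the complete proof of Theorem 1.** Section 3 derives the remaining main theorems of [HY]. Section 4 is an optional supplement that lowers the threshold to $k^{-N}$. No result of [HY] is used.

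The ingredients have precedents. The scaling and the use of spectral inequalities are as in [HM, Ch, HY]. The Fourier description of CR functions on quadrics is classical; see [PR], and [Ca] for Schwartz CR functions. Splitting a Hilbert space into a kernel and the closure of a range is the device in F. Riesz's proof of the mean ergodic theorem.

## 2. Proof of Theorem 1

### 2.1. Two families of test functions

Put
$$D_j=e^{-\psi/2}\bar Z_je^{\psi/2}=\bar Z_j+\tfrac12(\bar Z_j\psi).$$
Let $P$ be the orthogonal projection of $L^2(\mathbb H,dx)$ onto
$$\mathcal H=\{u\in L^2: D_1u=\dots=D_nu=0\}.$$
Thus $S(x,y)=e^{\psi(x)/2}P(x,y)e^{-\psi(y)/2}$.

By the definition of distributional derivatives,

$$\text{the functions } D_j^*g,\ g\in C_c^\infty(\mathbb H),\ \text{span a dense subspace of }\mathcal H^\perp. \tag{3}$$

For $\eta\in\mathbb R^m$, put
$$M_\eta=\mu-2\eta\cdot q,\qquad \Phi_\eta=\tfrac12(M_\eta+i\beta\cdot q).$$
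Let $I$ be the open set, possibly empty, of those $\eta$ for which $M_\eta$ is positive definite.

**Lemma 2.** *The functions*
$$u_{a,\alpha}(z,t)=z^\alpha\int e^{i\eta\cdot t-\Phi_\eta(z)}a(\eta)\,d\eta,\qquad a\in C_c^\infty(I),\quad\alpha\in\mathbb N_0^n,$$
*are Schwartz functions and span a dense subspace of $\mathcal H$.*

*Proof.* On $\operatorname{supp}a$ we have $M_\eta(z)\ge c|z|^2$. Hence $z^\alpha e^{-\Phi_\eta(z)}a(\eta)$ is Schwartz, and so is $u_{a,\alpha}$.

The Fourier transform in $t$ turns $D_j$ into $e^{-\Phi_\eta}\partial_{\bar z_j}e^{\Phi_\eta}$. Hence $u\in L^2$ lies in $\mathcal H$ exactly when $h_\eta=e^{\Phi_\eta}\hat u(\cdot,\eta)$ is entire for almost every $\eta$. (To pass to slices, test against products $g(z)b(\eta)$, with $g$ in a countable dense set of test functions.) In particular $u_{a,\alpha}\in\mathcal H$.

For $u\in\mathcal H$, almost every $h_\eta$ lies in the space $\mathcal F_\eta$ of entire functions in $L^2(e^{-M_\eta}dz)$. In linear coordinates that diagonalize $M_\eta$, polar integration gives
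$$\int\Big|\sum c_\alpha z^\alpha\Big|^2e^{-M_\eta}dz=\sum|c_\alpha|^2\int|z^\alpha|^2e^{-M_\eta}dz.$$
So $\mathcal F_\eta=0$ for $\eta\notin I$, and polynomials are dense in $\mathcal F_\eta$ for $\eta\in I$.

Suppose $u\in\mathcal H$ is orthogonal to every $u_{a,\alpha}$. By Plancherel's theorem,
$$\int\overline{a(\eta)}\,(h_\eta\,|\,z^\alpha)_{\mathcal F_\eta}\,d\eta=0\qquad\text{for all }a,\alpha.$$
Then $h_\eta$ is orthogonal to all polynomials for almost every $\eta\in I$. Thus $u=0$. ∎

### 2.2. One estimate

Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $0$. Put $\theta=R+(\psi+r)/2$. Since $2\operatorname{Re}\theta=\phi$, the frame $e_k=V^{-1/2}e^{k\theta}s^k$ identifies $L^2(\Omega,L^k)$ isometrically with $L^2(\Omega,dx)$. Define

$$J_k:L^2(\mathbb H)\to L^2(X,L^k),\qquad J_ku=k^{(n+m)/2}\,\chi\cdot(u\circ F_k^{-1})\,e_k.$$

Then $J_k^*J_k$ is multiplication by $\chi^2\circ F_k$. So $\|J_k\|\le1$ and $J_k^*J_k\to1$ strongly.

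Let $A_j(gs^k)=(\bar U_jg)s^k$ be the components of $\bar\partial_b$, and let $A_j^*$ be their formal adjoints.

**Lemma 3.** *For each Schwartz function $u$ there is a constant $C_u$, independent of $k$, such that*
$$\|A_jJ_ku-\sqrt k\,J_kD_ju\|+\|A_j^*J_ku-\sqrt k\,J_kD_j^*u\|\le C_u.$$

*Proof.* Put $\rho=|z|^2+|t|$. On $\operatorname{supp}\chi$ we have $|x|^2=O(\rho)$. The function $r$ vanishes to second order, and each of its quadratic Taylor terms contains a factor $t_\ell$. Hence $\bar Z_jr=O(\rho)$. Since $\bar Z_jR=0$, (1) gives
$$b_j:=\bar U_j\theta-\tfrac12\bar Z_j\psi=(\bar U_j-\bar Z_j)\theta+\tfrac12\bar Z_jr=O(\rho).$$

In the frame $e_k$, therefore,
$$A_j=\big(\bar Z_j+\tfrac k2\bar Z_j\psi\big)+E_j+kb_j.$$
Here $E_j=\bar U_j-\bar Z_j-\frac12\bar U_j\log V$ is independent of $k$, and its first-order coefficients are $O(\rho)$.

By homogeneity, the operator in parentheses sends $u\circ F_k^{-1}$ to $\sqrt k\,(D_ju)\circ F_k^{-1}$. Differentiating $u\circ F_k^{-1}$ costs at most a factor $k$. So all other terms of $A_j(\chi\cdot u\circ F_k^{-1})$, including those in which $\chi$ is differentiated, are bounded by
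$$C(1+k\rho)\cdot(|u|+|\nabla u|)\circ F_k^{-1}.$$
Since $k\rho=\rho\circ F_k^{-1}$, a change of variables bounds the first norm in the lemma by $C\|(1+\rho)(|u|+|\nabla u|)\|$.

The operators $E_j^*$ and $\bar b_j$ satisfy the same bounds as $E_j$ and $b_j$, so the same computation applies to $A_j^*$. ∎

### 2.3. Strong convergence

For Theorem 1 we only need $Q_k=1$ in the next statement.

**Proposition 4.** *Let $\Pi_k,Q_k$ be orthogonal projections on $L^2(X,L^k)$, and let $\varepsilon_k\to0$. Suppose that for large $k$:*

*(a) $\|\bar\partial_b\Pi_kf\|\le\varepsilon_k\sqrt k\,\|f\|$ for all $f\in L^2(X,L^k)$;*

*(b) $\|(Q_k-\Pi_k)f\|\le\varepsilon_k\|\bar\partial_bf\|$ for all $f\in C_c^\infty(\Omega,L^k)$.*

*Then $\|\Pi_kJ_ku-Q_kJ_kPu\|\to0$ for every $u\in L^2(\mathbb H)$.*

*Proof.* The operators are uniformly bounded. By Lemma 2 and (3), it suffices to treat two cases.

Let $u=u_{a,\alpha}$. Then $Pu=u$ and $D_ju=0$. Lemma 3 gives $\|\bar\partial_bJ_ku\|=O(1)$, and (b) gives the claim.

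Let $u=D_j^*g$ with $g\in C_c^\infty$. Then $Pu=0$. For every $f\in L^2$, (a) gives
$$|(f\,|\,\Pi_kA_j^*J_kg)|=|(A_j\Pi_kf\,|\,J_kg)|\le C\varepsilon_k\sqrt k\,\|f\|\,\|g\|.$$
By Lemma 3, $\|\Pi_kJ_ku\|\le C\varepsilon_k\|g\|+C_g/\sqrt k\to0$. ∎

### 2.4. Conclusion

In case (i) of Theorem 1, the spectral theorem gives

$$\|\bar\partial_b\Pi_kf\|^2\le\lambda_k\|f\|^2,\qquad \lambda_k\|(1-\Pi_k)f\|^2\le\|\bar\partial_bf\|^2. \tag{4}$$

In case (ii), $\bar\partial_b\Pi_k=0$, and the second inequality is assumed for $f\in C_c^\infty(\Omega,L^k)$. In both cases Proposition 4 applies with $Q_k=1$. Hence the contractions $T_k=J_k^*\Pi_kJ_k$ converge strongly to $P$.

Their kernels then converge in $\mathcal D'$. Indeed, Fourier series on a large cube, multiplied by cutoffs, write any test function as $\sum_\nu u_\nu(x)v_\nu(y)$, with convergence in $C_c^\infty$ and $\sum\|u_\nu\|\|v_\nu\|<\infty$. Dominated convergence applies to this sum.

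Finally, a change of variables gives

$$T_k(x,y)=c_k^-(x)\,K_k(x,y)\,c_k^+(y),\qquad c_k^\pm=\big(\chi V^{1/2}e^{\pm k(\psi+r)/2}\big)\circ F_k. \tag{5}$$

We have $k\psi\circ F_k=\psi$. By (2) and Taylor's formula, $kr\circ F_k\to0$ in $C^\infty$ on compact sets. So $c_k^\pm\to e^{\pm\psi/2}$ in the same sense. Dividing by these factors gives
$$K_k\to e^{\psi(x)/2}P(x,y)e^{-\psi(y)/2}=S(x,y).$$
This proves Theorem 1. ∎

**The explicit kernel.** The formula for $S$ was not needed, but it follows at once. By the proof of Lemma 2, $P$ acts on $\hat u(\cdot,\eta)$ as the projection onto $e^{-\Phi_\eta}\mathcal F_\eta$. For $\eta\in I$, summing over normalized monomials gives the reproducing kernel $(2\pi)^{-n}\det M_\eta\,e^{M_\eta(z,z')}$ of $\mathcal F_\eta$. Here $M_\eta(z,z')$ is the sesquilinear form, linear in $z$. So for a Borel set $B\subset\mathbb R^m$, the operator $\mathbf 1_B(-i\partial_t)P$ has kernel

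$$(2\pi)^{-n-m}\int_{B\cap I}e^{i\eta\cdot(t-t')+M_\eta(z,z')-\Phi_\eta(z)-\overline{\Phi_\eta(z')}}\det M_\eta\,d\eta. \tag{6}$$

The integral is the Fourier transform of a polynomially bounded function. Taking $B=\mathbb R^m$ gives the formula of [HY, §3].

## 3. Manifolds with an $\mathbb R^m$-action

We now adopt the setting of [HY, §§7–8]. The manifold $X$ is compact, and $\mathbb R^m$ acts by CR automorphisms. Its generators $Y=(Y_1,\dots,Y_m)$ span a complement of $T^{1,0}X\oplus T^{0,1}X$.

The bundle $L$ is *rigid*: it has local CR frames $s$ whose transition functions and weights $\phi$ are annihilated by $Y$. It is also *positive*, as specified below. The metric on $X$ is invariant; the curvature of $L$ and the frame $Y$ always provide such a metric. The operators $Y_\ell(gs^k)=(Y_\ell g)s^k$ generate a unitary action on $L^2(X,L^k)$ and commute with $\bar\partial_b$.

As in [HY], the statement uses the coordinates of Baouendi, Rothschild and Treves [BRT]. Around every point there is a chart with $Y_\ell=\partial_{t_\ell}$, in which $T^{0,1}X$ is spanned by

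$$\partial_{\bar z_j}+i(\partial_{\bar z_j}\kappa)\cdot\partial_t,\qquad \kappa(z)=q(z)+O(|z|^3)\in\mathbb R^m. \tag{7}$$

Positivity of $L$ means that $\phi(z)$ is strictly plurisubharmonic in these charts. After a linear change of $z$ and a change of rigid frame, $V(0)=1$ and $\phi=\mu+O(|z|^3)$. Thus (1) and (2) hold with $R=0$ and $\beta=0$.

Let $B=[-\delta,\delta]^m$. The forms $\mu$ and $q$ represent the curvature and the Levi form at the centre of the chart. By compactness, for small $\delta$ we have $B\subset I$ at every point.

Let $H_k$ be the span of the CR sections $f\in L^2(X,L^k)$ satisfying $-iYf=\xi f$ for some $\xi\in kB$. Let $\Pi_k$ be the orthogonal projection onto $H_k$.

**Theorem 5** ([HY, Theorems 1.0.3, 1.0.4 and 1.0.6]). *For all sufficiently small $\delta>0$, $H_k$ is a finite-dimensional space of smooth sections, and the following hold.*

*(i) In each chart as above, $K_k$ converges in $C^\infty$ on compact sets to*
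$$(2\pi)^{-n-m}\int_Be^{i\eta\cdot(t-t')+M_\eta(z,z')+\eta\cdot(q(z)+q(z'))-\mu(z')}\det M_\eta\,d\eta.$$

*(ii) For all large $k$, any basis $f_1,\dots,f_{d_k}$ of $H_k$ defines a smooth embedding $\Psi=[f_1:\dots:f_{d_k}]$ with*
$$d\Psi(T^{1,0}X)=d\Psi(\mathbb CTX)\cap T^{1,0}\mathbb{CP}^{d_k-1}.$$
*If $-iYf_\nu=\xi_\nu f_\nu$, then $\Psi$ is equivariant for the action $\tau\cdot[\zeta_\nu]=[e^{i\tau\cdot\xi_\nu}\zeta_\nu]$.*

For $m=1$ the embedding theorem is due to Herrmann, Hsiao and Li [HHL]. Our proof needs no reduction to a torus action, no off-diagonal kernel estimates, and no uniformity of the asymptotics in the base point.

### Step 1. The spectral gap

The operator $\Box_k-\sum Y_\ell^2$ is elliptic and formally self-adjoint, and it commutes with $Y$. So $L^2(X,L^k)$ has an orthonormal basis of smooth joint eigensections,
$$\Box_kf=\lambda f,\qquad -iYf=\xi f,$$
along which $\lambda+|\xi|^2\to\infty$. The finitely many with $\lambda=0$ and $\xi\in kB$ span $H_k$.

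The usual Bochner argument gives, for smooth $L^k$-valued $(0,1)$-forms $\omega$,

$$k\|\omega\|^2\le C\Big(\|\bar\partial_b\omega\|^2+\|\bar\partial_b^*\omega\|^2+\|\omega\|^2+\sum_\ell\|Y_\ell\omega\|\,\|\omega\|\Big). \tag{8}$$

Here are the details. Commutators with cutoffs are bounded independently of $k$, so we may assume $\omega$ is supported in a chart. For this computation take the frame $\bar U_j$ orthonormal, and write $\omega_j=\omega(\bar U_j)$. Then $\bar\partial_b^*\omega=\sum A_j^*\omega_j$, and $\bar\partial_b\omega$ has components $A_i\omega_j-A_j\omega_i+O(|\omega|)$. Integration by parts gives

$$\sum_{i<j}\|A_i\omega_j-A_j\omega_i\|^2+\Big\|\sum_jA_j^*\omega_j\Big\|^2=\sum_{i,j}\|A_i\omega_j\|^2+\sum_{i,j}([A_i,A_j^*]\omega_j\,|\,\omega_i).$$

In the rigid frame put $\nabla=d-k\,\partial\phi$, where $\partial\phi=\sum\phi_{z_j}dz_j$. Then $A_j=\nabla_{\bar U_j}$ and $Y_\ell=\nabla_{Y_\ell}$. Also $A_j^*+\nabla_{U_j}$ is a smooth function independent of $k$. Hence
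$$[A_i,A_j^*]=k\,\partial\bar\partial\phi(U_j,\bar U_i)+\nabla_{[U_j,\bar U_i]}+O(1).$$

By positivity, the first term contributes at least $ck\|\omega\|^2$. The second is a combination of the $A_l$, $A_l^*$, $Y_\ell$ and $1$, with smooth coefficients independent of $k$. Move each $A_l^*$ across the inner product. The terms containing $A_l$ are then bounded by $\sum\|A_i\omega_j\|^2+C\|\omega\|^2$. This proves (8).

Apply (8) to $\omega=\bar\partial_bf$, where $f$ is a joint eigensection with $\lambda>0$ and $\xi\in kB$. We get $k\le C(\lambda+1+mk\delta)$. So $\lambda\ge k/(3C)$ for $\delta\le1/(3Cm)$ and large $k$.

Put $Q_k=\mathbf 1_B(-iY/k)$. Expanding in the eigenbasis gives
$$\|(Q_k-\Pi_k)f\|^2\le\frac{3C}{k}\|\bar\partial_bf\|^2$$
for all smooth $f$. Since $\bar\partial_b\Pi_k=0$, Proposition 4 applies.

### Step 2. The frequency cutoff

Write $G_k\approx G_k'$ if $\|(G_k-G_k')u\|\to0$ for every $u\in L^2(\mathbb H)$. Put $Q=\mathbf 1_B(-i\partial_t)$.

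The frame $e_k$ is annihilated by $Y$. So for fixed $\tau\in\mathbb R^m$ and $u\in C_c^\infty$,
$$e^{\tau\cdot Y/k}J_ku=J_ke^{\tau\cdot\partial_t}u\qquad\text{for large }k.$$
By density, $e^{\tau\cdot Y/k}J_k\approx J_ke^{\tau\cdot\partial_t}$. Fourier inversion and dominated convergence now give
$$a(-iY/k)J_k\approx J_k\,a(-i\partial_t)\qquad\text{for }a\in C_c^\infty(\mathbb R^m).$$

If $\operatorname{supp}a$ avoids $\partial B$, this applies to both $a$ and $\mathbf 1_Ba$. Therefore $Q_kJ_k\,a(-i\partial_t)\approx J_kQ\,a(-i\partial_t)$. Since $\partial B$ has measure zero, the vectors $a(-i\partial_t)u$ with such $a$ are dense. So $Q_kJ_k\approx J_kQ$, and Proposition 4 gives

$$\Pi_kJ_k\approx J_kQP. \tag{9}$$

As in §2.4, using (6), the convergence in Theorem 5(i) follows in $\mathcal D'$.

### Step 3. Smooth convergence

For $f\in H_k$, written locally as $gs^k$, put $f^\sharp=k^{-(n+m)/2}g\circ F_k$. We claim that, on every fixed ball and for large $k$,

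$$|\partial^\gamma f^\sharp|\le C_\gamma\|f\|\qquad\text{for all }f\in H_k. \tag{10}$$

By Sobolev embedding, it suffices to bound all local Sobolev norms. We use induction on the order. Order zero follows from $J_k^*f=c_k^-f^\sharp$.

Assume the bound of order $N$ on all balls. The section $k^{-1}Y_\ell f$ lies in $H_k$ and has norm at most $\delta\|f\|$. By (7),
$$\partial_{t_\ell}f^\sharp=(k^{-1}Y_\ell f)^\sharp,\qquad \partial_{\bar z_j}f^\sharp=-i\,\partial_{\bar z_j}\big(k\kappa(z/\sqrt k)\big)\cdot\partial_tf^\sharp.$$
The coefficients are bounded in $C^\infty$ on compact sets. So $\partial_tf^\sharp$ and $\partial_{\bar z}f^\sharp$ satisfy the bound of order $N$. Insert a cutoff and use $\|\partial_{z_j}v\|=\|\partial_{\bar z_j}v\|$ for compactly supported $v$. This gives the bound of order $N+1$ and proves (10).

For an orthonormal basis $(f_\nu)$ of $H_k$,
$$K_k(x,y)=\sum_\nu f_\nu^\sharp(x)\overline{f_\nu^\sharp(y)}\,e^{-k\phi(F_ky)}.$$
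By duality, (10) says that $\sum_\nu|\partial^\gamma f_\nu^\sharp(x)|^2\le C_\gamma^2$. By Cauchy–Schwarz, all derivatives of $K_k$ are locally bounded, uniformly in $k$. Arzelà–Ascoli upgrades convergence in $\mathcal D'$ to convergence in $C^\infty$. This proves (i).

### Step 4. The embedding

We follow the classical compactness argument for Kodaira's theorem.

For $p\ne p'$, call $k$ *good for $(p,p')$* if evaluation $H_k\to L_p^k\oplus L_{p'}^k$ is onto. Call $k$ *good for $(p,p)$* if there are $g_0,\dots,g_{n+m}\in H_k$ such that $g_0(p)\ne0$ and the differentials $d(g_\nu/g_0)(p)$, $\nu\ge1$, are linearly independent over $\mathbb C$.

In the second case, a dimension count shows that

$$\text{the common kernel of these differentials in }\mathbb CT_pX\text{ is }T_p^{0,1}X. \tag{11}$$

This space contains no nonzero real vector, so the map $(g_\nu/g_0)_\nu$ is an injective immersion near $p$. Consequently, for each $k$, the set of pairs for which $k$ is good is open in $X\times X$.

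*For a fixed pair, every large $k$ is good.* Work in a chart at $p$. Choose $a\in C_c^\infty(\operatorname{int}B)$ with $\int a=1$, and put $w=t-iq(z)$. Then
$$u=u_{a,0}=e^{-\mu/2}\int e^{i\eta\cdot w}a(\eta)\,d\eta,\qquad u(0)=1.$$
The functions $u$, $z_ju$ and $w_\ell u=u_{i\partial_\ell a,0}$ lie in the range of $QP$.

Let $v$ be one of them and put $f_k=\Pi_kJ_kv\in H_k$. By (9), $\|f_k-J_kv\|\to0$. Thus $J_k^*f_k\to v$, and (10) gives $f_k^\sharp\to e^{\mu/2}v$ in $C^\infty$. The rescaled ratios of these $n+m+1$ sections therefore converge near $0$ to $(z,w)$. The differentials $dz_j$, $dt_\ell$ of this map at $0$ are independent. So every large $k$ is good for $(p,p)$.

For $p'\neq p$, choose the cutoffs at $p$ and $p'$ with disjoint supports, and take $v=u$. The operator $J_k'$ attached to $p'$ satisfies $(J_k')^*J_k=0$, so $(J_k')^*f_k\to0$. Applying (10) at both points gives
$$k^{-(n+m)/2}|f_k(p)|\to1,\qquad k^{-(n+m)/2}|f_k(p')|\to0.$$
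Exchanging $p$ and $p'$ gives a second section, and the two show that every large $k$ is good for $(p,p')$.

*Every large $k$ is good for all pairs.* Note that $H_kH_l\subset H_{k+l}$. Near any point there are nonvanishing sections of $H_k$ and $H_{k+1}$, for some $k$. Their products give nonvanishing sections of $H_l$ on the same neighbourhood for all $l\ge k^2$. By compactness, there is $l_0$ such that $H_l$ has no base point for $l\ge l_0$.

If $k$ is good for a pair, then so is $k+l$ for every $l\ge l_0$: multiply by a section of $H_l$ that vanishes at neither point. Openness and the compactness of $X\times X$ now prove the assertion.

So for large $k$, $\Psi$ is an injective immersion, hence an embedding. It is a CR map. Conversely, if $d\Psi(v)$ has type $(0,1)$, then $v$ annihilates the ratios $g_\nu/g_0$, so $v\in T^{0,1}X$ by (11). Conjugation gives the identity in (ii). Equivariance follows from $e^{\tau\cdot Y}f_\nu=e^{i\tau\cdot\xi_\nu}f_\nu$. ∎

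## 4. Supplement: polynomially small thresholds

Nothing above depends on this section.

**Theorem 6.** *Theorem 1 remains true if $\lambda_k\to\infty$ is replaced by $\lambda_k\ge k^{-N}$ for some $N\geq1$.*

*Proof.* Only the case $u=u_{a,\alpha}$ in Proposition 4 changes. By the second inequality in (4), it suffices to find $f_k\in C_c^\infty(\Omega,L^k)$ with

$$\|f_k-J_ku\|\to0,\qquad \|\bar\partial_bf_k\|=O(k^{-N}). \tag{12}$$

We use the standard construction of formal CR coordinates. Suppose $\bar U_jg=O(|x|^d)$ for all $j$, and let $h_j$ be the Taylor term of degree $d$ of $\bar U_jg$. Integrability gives $[\bar U_i,\bar U_j]g=O(|x|^d)$. Its terms of degree $d-1$ give $\partial_{\bar z_i}h_j=\partial_{\bar z_j}h_i$. By the polynomial Poincaré lemma in $\bar z$, we have $h_j=\partial_{\bar z_j}h$ with $h$ homogeneous of degree $d+1$. Then $\bar U_j(g-h)=O(|x|^{d+1})$.

The map $W=(z,t-iq(z))$ satisfies $\bar U_jW=O(|x|^2)$. Iterating the correction gives a polynomial map $\widetilde W=(\tilde z,\tilde w)$ with
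$$\widetilde W=W+O(|x|^3),\qquad \bar U_j\widetilde W=O(|x|^d),\qquad 3d/8\ge N+1.$$

We have $u=e^{-\psi/2}G(W)$ for the entire function
$$G(z,w)=z^\alpha\int e^{(i\eta+\beta/2)\cdot w}a(\eta)\,d\eta.$$
Translating or differentiating $G$ only changes the polynomial factor and multiplies $a$ by a smooth function. So, as in Lemma 2, the functions $e^{-\psi/2}(\partial^\gamma G)(W+\zeta)$, $|\gamma|\le1$, decay rapidly, uniformly for $\zeta\in\mathbb C^{n+m}$ with $|\zeta|\le1$. Put
$$f_k=k^{(n+m)/2}\chi(k^{3/8}z,k^{3/4}t)\,G(\sqrt k\,\tilde z,k\tilde w)\,e^{kR(\tilde z)}s^k.$$

On its support $\rho=O(k^{-3/4})$. So $k(\widetilde W-W)$ and $kr$ are $O(k\rho^{3/2})=O(k^{-1/8})$. Thus, with uniform errors,
$$k^{-(n+m)/2}(f_k/e_k)\circ F_k=(1+o(1))\,\chi(k^{-1/8}z,k^{-1/4}t)\,e^{-\psi/2}G(W+o(1)).$$
This tends to $u$ in $L^2$ by dominated convergence, which proves the first half of (12).

Since $G$ and $R$ are holomorphic, each term of $A_jf_k$ in which $\chi$ is not differentiated carries a factor $O(k|\bar U_j\widetilde W|)=O(k^{-N})$. The remaining term carries a factor $O(k)$ and, after rescaling, is supported where $\rho\ge ck^{1/4}$. By rapid decay its norm is $O(k^{-\infty})$. This proves (12). ∎

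The upper condition $\lambda_k=o(k)$ cannot be relaxed to $O(k)$. For the flat manifold $X=\mathbb H$ with $q=0$ and $\phi=0$, we have $S=0$. But for $\lambda_k=ck$ with $c>0$, the kernel $K_k$ is nonzero and independent of $k$.

## References

[BRT] M. S. Baouendi, L. P. Rothschild and F. Treves, *CR structures with group action and extendability of CR functions*, Invent. Math. 82 (1985), 359–396.

[Ca] M. Calzi, *Paley–Wiener–Schwartz theorems on quadratic CR manifolds*, arXiv:2112.07991.

[Ch] Y.-L. Chiang, *Semi-classical asymptotics of Bergman and spectral kernels for $(0,q)$-forms*, arXiv:2310.08048.

[H] C.-Y. Hsiao, *Szegő kernel asymptotics for high power of CR line bundles and Kodaira embedding theorems on CR manifolds*, arXiv:1401.6647.

[HHL] H. Herrmann, C.-Y. Hsiao and X. Li, *Szegő kernels and equivariant embedding theorems for CR manifolds*, arXiv:1710.04910.

[HM] C.-Y. Hsiao and G. Marinescu, *Szegő kernel asymptotics and Morse inequalities on CR manifolds*, Math. Z. 271 (2012), 509–553.

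[HY] C.-Y. Hsiao and C. J. Yang, *Semi-classical Szegő kernel asymptotics on CR manifolds of high codimension*, arXiv:2610.25255.

[PR] M. M. Peloso and F. Ricci, *Analysis of the Kohn Laplacian on quadratic CR manifolds*, J. Funct. Anal. 203 (2003), 321–355.
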